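\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Counting subgroups in all nilpotent semi-direct products $\mathbb{Z}^n\rtimes\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\LieL}{\mathfrak{L}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}

\begin{document}
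\maketitle

\begin{abstract}
\noindent We give a closed formula, in terms of Macdonald polynomials, for almost all local subgroup zeta functions of every nilpotent group $\Z^n\rtimes\Z$, of any class. We deduce that these functions are uniform in the prime, and we determine the degree of subgroup growth and the order of the leading pole. The formula extends to all Lie rings with an abelian ideal of corank one.
\end{abstract}

\section{Introduction}

Let $n\geq2$, let $T\in\GL_n(\Z)$ be unipotent, and put
$$G_T:=\Z^n\rtimes\langle\tau\rangle,\qquad \tau v\tau^{-1}=Tv,$$
with $\langle\tau\rangle$ infinite cyclic. The sizes of the Jordan blocks of $T$ form a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$, the {\sl type} of $T$, and $G_T$ is nilpotent of class~$\lambda_1$. We study the Dirichlet series
$$\zeta^\leq_{G_T}(s):=\sum_{H\leq G_T}|G_T:H|^{-s}=\prod_{p\text{ prime}}\zeta^\leq_{G_T,p}(s)$$
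of Grunewald, Segal and Smith~\cite{GSS}, whose factor at $p$ counts the subgroups of $p$-power index. Voll~\cite{Voll06} computed these factors when $T$ is a direct sum of Jordan blocks of size~$2$. Theorem~\ref{main} treats every type. It includes the groups of maximal class, for which $\lambda=(n)$.

We identify $\lambda$ with its set of {\sl cells} $(i,j)$, $1\leq j\leq\lambda_i$. We write $\lambda'$ for the conjugate partition, $\leq$ for the dominance order, and $\nn(\lambda)=\sum_i(i-1)\lambda_i$. The numerical data are the monomials
\begin{equation}\label{data}
u_{ij}:=x^jq^{\lambda'_1+\dots+\lambda'_j-i}\quad((i,j)\in\lambda),\qquad
\eps_\mu:=x^{\nn(\mu')}q^{\binom n2-\nn(\mu)}\quad(\mu\vdash n).
\end{equation}
For a cell $d=(i,j)$ let $S_d$ consist of the cells $(i',j)$ with $i'<i$ and the cells $(i',j+1)$ with $i'\geq i$. For $b:\lambda\to\N$ let $\inv(b)$ be the number of pairs $(c,d)$ with $c\in S_d$ and $b_d>b_c$, and put $X_b=\prod_cX_{b_c}$. Set
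$$\Phi_\lambda:=\sum_{b:\lambda\to\N}q^{\inv(b)}X_b\prod_{\substack{(i,j+1)\in\lambda\\ b_{(i,j)}>b_{(i,j+1)}}}u_{ij}.$$
This will turn out to be a symmetric function of $X=(X_1,X_2,\dots)$. Let $\Ht_\mu:=\Ht_\mu[X;x^{-1},q]$ be the modified Macdonald polynomial with parameters $x^{-1}$ and $q$, and define $C_{\lambda\mu}\in\Q(q,x)$ by
$$\Phi_\lambda=\sum_{\mu\vdash n}C_{\lambda\mu}\Ht_\mu.$$
Each $C_{\lambda\mu}$ is a finite explicit sum; see~(\ref{coefficient}).

\begin{theorem}\label{main}
Let $T$ have type $\lambda$, and let $p\geq\lambda_1$ be a prime such that $T\bmod p$ also has type~$\lambda$. Then $\zeta^\leq_{G_T,p}(s)=W_\lambda(p,p^{1-s})$, where
\begin{equation}\label{W}
W_\lambda(q,x):=\prod_{(i,j)\in\lambda}\frac1{1-u_{ij}}\;\sum_{\mu\leq\lambda}\frac{C_{\lambda\mu}}{1-q^{-1}x\eps_\mu}.
\end{equation}
For each prime power $q$, multiplying $W_\lambda$ by $\prod_{(i,j)\in\lambda}(1-u_{ij})\prod_{\mu\leq\lambda}(1-q^{-1}x\eps_\mu)$ gives a polynomial in~$x$.
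\end{theorem}

The hypothesis excludes finitely many primes. If $T$ is in Jordan form it excludes only the primes below the class, so it excludes none in the case of~\cite{Voll06}.

\begin{corollary}\label{funeq}
The local subgroup zeta functions of $G_T$ are uniform: a single rational function in $p$ and $p^{-s}$ gives almost all of them. For the primes in Theorem~\ref{main},
$$\zeta^\leq_{G_T,p}(s)|_{p\to p^{-1}}=(-1)^{n+1}p^{\binom{n+1}2-(n+1)s}\zeta^\leq_{G_T,p}(s).$$
\end{corollary}

For almost all primes the functional equation is a case of~\cite{Voll10}; we derive it from~(\ref{W}). Uniformity is not a general phenomenon: it fails for a nilpotent group $\Z^6\rtimes\Z^3$, by~\cite{duS}.

For $\lambda=(2)$ and $\lambda=(3)$ formula~(\ref{W}) gives
\begin{align*}
W_{(2)}&=\frac{1-x^3}{(1-q^{-1}x)(1-x)(1-x^2)(1-qx^2)},\\
W_{(3)}&=\frac{1+(1+q)x^2+(q-1)x^3+(q^2-q)x^4-(q+q^2)x^5-q^2x^7}{(1-q^{-1}x)(1-x)(1-qx^2)(1-q^2x^3)(1-q^2x^4)}.
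\end{align*}
These are the formula for the Heisenberg group~\cite{GSS} and that of G.~Taylor (see~\cite{dSW}). For $\lambda=(2^r)$ the sum in~(\ref{W}) has $r+1$ terms, in place of the sum over $2^{r-1}$ subsets in~\cite[Thm~1]{Voll06}. That paper asks which of its denominators cancel. Theorem~\ref{main} shows that of each denominator $1-(p^{r+2+i-2s})^{r-i}$ there, only the factor $1-p^{r+2+i-2s}$ is needed.

\bigskip
We deduce Theorem~\ref{main} from a result on Lie algebras that needs no nilpotency. Let $\oo$ be any compact discrete valuation ring, with uniformizer $\pi$ and residue field $\Fq$, and let $L=\oo^n$. A {\sl lattice} is a submodule of finite index in~$L$. For $A\in\Mat_n(\oo)$ let $\LieL_A=L\oplus\oo\xi$ be the Lie algebra with $[L,L]=0$ and $[\xi,v]=Av$. Let $\zeta^\leq_{\LieL_A}(s)$ count its $\oo$-subalgebras of finite index. For an endomorphism $B$ of an $n$-dimensional $\Fq$-space $V$ put
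$$F_B:=\sum_{V_\bullet}X^{V_\bullet},\qquad X^{V_\bullet}:=\prod_iX_i^{\dim V_i/V_{i+1}},$$
the sum being over the $B$-stable flags $V=V_1\supseteq V_2\supseteq\cdots$ that end in~$0$. Summing over the $A$-stable lattices $N$, and writing $\len$ for length, put
$$Q_A:=\sum_Nx^{\len(L/N)}F_{A|N/\pi N}.$$
Let $J_\lambda$ be the nilpotent Jordan matrix of type $\lambda$.

\begin{theorem}\label{lie}
{\rm(a)} Let $A\in\Mat_n(\oo)$ be arbitrary and write $Q_A=\sum_{\mu\vdash n}C_\mu(A)\Ht_\mu$. Then $Q_{\pi^mA}=\sum_\mu\eps_\mu^mC_\mu(A)\Ht_\mu$ for all $m\geq0$, and
$$\zeta^\leq_{\LieL_A}(s)=\sum_{\mu\vdash n}\frac{C_\mu(A)}{1-q^{-1}x\eps_\mu}\Big|_{x=q^{1-s}}.$$

{\rm(b)} For $A=J_\lambda$ we have $Q_A=Q_\lambda(X;q,x):=\Phi_\lambda/\prod_{(i,j)\in\lambda}(1-u_{ij})$ and $\zeta^\leq_{\LieL_A}(s)=W_\lambda(q,q^{1-s})$.

{\rm(c)} Let $A\in\Mat_n(\Z)$. For almost all $p$ the following holds with $\oo=\Z_p$. If $A\bmod p$ has elementary divisors $g^{\lambda(g)_i}$, with $g\in\mathbb{F}_p[y]$ monic and irreducible, then
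$$Q_A=\prod_gQ_{\lambda(g)}\big(X_1^{\deg g},X_2^{\deg g},\dots;p^{\deg g},x^{\deg g}\big).$$
\end{theorem}

So for every Lie ring $\Z^n\rtimes\Z$, finitely many explicit rational functions give almost all local subalgebra zeta functions.

\bigskip
Our last result concerns the global zeta function. Put
$$\beta_n:=\max_{1\leq k<n}\frac{k(n-k)}{k+1}=n-2\sqrt n+O(1),$$
and let $\mathcal K$ be the set of the one or two values of $k$ that attain the maximum.

\begin{theorem}\label{growth}
Let $T$ have type $\lambda=(\lambda_1,\dots,\lambda_\ell)$. The abscissa of convergence of $\zeta^\leq_{G_T}(s)$ is
$$\alpha=1+\max\{\ell,\beta_n\}.$$
The pole at $\alpha$ has order $\rho$, where $\rho=\lambda_\ell$ if $\ell>\beta_n$, $\rho=|\mathcal K|$ if $\ell<\beta_n$, and $\rho=\lambda_\ell+|\mathcal K|$ if $\ell=\beta_n$. The number of subgroups of index at most $M$ is asymptotic to $cM^\alpha(\log M)^{\rho-1}$ for some $c>0$.
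\end{theorem}

For $\lambda=(2^r)$ the value of $\alpha$ is due to Paajanen (see~\cite[Prop.~2]{Voll06}). General upper bounds for $\alpha$ are given in~\cite{Sulca}.

The closest earlier work, besides~\cite{Voll06}, is that of Rossmann~\cite{Ross17}, who counted the lattices stable under a fixed integer matrix for almost all primes. His formula is the coefficient of $X_1^n$ in our $Q_A$. Counting subgroups requires all the matrices $p^mA$ at the prime~$p$, and his formula does not cover $m>0$. The case $n=2$ of the Lie algebra problem is contained in~\cite{KV}, and further examples of small dimension are in~\cite{dSW,Ross18}. Shen and Voll~\cite{SV} recently treated another infinite family of class~$2$, the higher Heisenberg groups. As far as we know, no formula for subgroup zeta functions was available for a family of unbounded class, and uniformity and the value of $\alpha$ were open for the groups $G_T$ of type $(n)$ in general.

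Two questions remain. We have no formula for the group $G_T$ at the primes excluded in Theorem~\ref{main}, although Theorem~\ref{growth} takes them into account. We also do not determine which of the denominators in Theorem~\ref{main} cancel; one does in~$W_{(3)}$.

\bigskip
Section~\ref{proofs} contains the proofs. The main step is to sort the $\pi A$-stable lattices by the $A$-stable lattice they generate, and to show that each fibre contributes an amount that depends only on a reduction modulo~$\pi$ (Lemma~\ref{hensel}). This adapts a transversality argument of Goresky, Kottwitz and MacPherson~\cite{GKM}. Their matrices are regular semisimple, and here the generation condition takes the place of that hypothesis. The resulting operator is, up to a scalar, the inverse of the Bergeron--Garsia operator~$\nabla$. We identify it by symmetry and triangularity, following Carlsson and Mellit~\cite{CM}; the sum in Lemma~\ref{kernel} is a variant of theirs. The function $\Phi_\lambda$ is a reweighting of the formula of Haglund, Haiman and Loehr~\cite{HHL}. Macdonald polynomials were connected with nilpotent matrices over power series rings by Mellit~\cite{Mellit}. Related operators occur in lattice counts for regular semisimple matrices and reduced plane curves~\cite{KT,Obl,branches}; we do not use those results.

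\section{Proofs}\label{proofs}

We write $[P]$ for $1$ or $0$ according as the statement $P$ is true or false. Our notation $e_n,h_n,p_\nu,s_\nu,z_\nu,\omega$ for symmetric functions is that of~\cite{Mac}. For a rational function $\gamma(q,x)$, the expression $f[\gamma X]$ is the image of $f$ under $p_j\mapsto\gamma(q^j,x^j)p_j$, and $XY$ is the family of all products $X_iY_j$. If $f$ has degree $n$, then $f(1)$ denotes its coefficient of~$X_1^n$. Thus $F_B(1)=1$. A bar denotes the substitution $(q,x)\mapsto(q^{-1},x^{-1})$.

We use the following standard facts (see~\cite{GHT,HHL}). With $\mathrm a(c)$ and $\mathrm l(c)$ the arm and leg of a cell, put $w_\mu=\prod_{c\in\mu}(x^{-\mathrm a(c)}-q^{\mathrm l(c)+1})(q^{\mathrm l(c)}-x^{-\mathrm a(c)-1})$.
\begin{enumerate}
\item[(M1)] $\Ht_\mu$ has coefficients in $\Z[x^{-1},q]$, and $\Ht_\mu(1)=1$. The function $\Ht_\mu[(1-q)X]$ is a combination of the $s_\nu$ with $\nu\geq\mu'$.
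\item[(M2)] $e_n\big[XY/((1-x^{-1})(1-q))\big]=\sum_{\mu\vdash n}\Ht_\mu[X]\Ht_\mu[Y]/w_\mu$.
\item[(M3)] $\omega\Ht_\mu=q^{\binom n2}\eps_\mu^{-1}\,\overline{\Ht_\mu}$.
\end{enumerate}
By (M2), if $\Phi_\lambda=\sum_\nu\phi_\nu p_\nu$ and $\Ht_\mu=\sum_\nu\eta_\nu p_\nu$, then
\begin{equation}\label{coefficient}
C_{\lambda\mu}=\frac1{w_\mu}\sum_{\nu\vdash n}(-1)^{n-\nu_1'}z_\nu\phi_\nu\eta_\nu\prod_{i\leq\nu_1'}(1-x^{-\nu_i})(1-q^{\nu_i}).
\end{equation}
When $q$ is specialized to a prime power, $w_\mu$ stays nonzero. So the $\Ht_\mu$ remain a basis and~(\ref{coefficient}) remains valid.

We order the cells of $\lambda$ by decreasing column, and within a column by increasing row, and write $\prec$ for this order. Then $c\in S_d$ implies $c\prec d$. Let $\kappa(c)$ be the number of $d$ with $c\in S_d$. We have $\kappa(i,1)=\lambda'_1-i$, and $\kappa(i,j)=\lambda'_j$ for $j>1$. Hence
\begin{equation}\label{kappa}
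u_{ij}=\prod_{j'\leq j}xq^{\kappa(i,j')}.
\end{equation}

\subsection{Proof of Corollary~\ref{funeq}}

Uniformity is immediate from Theorem~\ref{main}. For the functional equation write
$$\Phi_\lambda=\sum_bX_b\prod_d\prod_{c\in S_d}y_{cd}^{[b_d>b_c]},$$
where $y_{cd}=qu_d$ if $c$ and $d$ are in the same row and $y_{cd}=q$ otherwise. Let $\Upsilon$ be the product of all the $y_{cd}$. By~(\ref{kappa}),
\begin{equation}\label{upsilon}
\prod_{(i,j)\in\lambda}u_{ij}=x^n\Upsilon.
\end{equation}

Standardize each $b$ to a bijection $\sigma:\lambda\to\{1,\dots,n\}$, giving smaller labels to later cells in case of a tie. This preserves every $[b_d>b_c]$ with $c\prec d$. The sum of the $X_b$ with standardization $\sigma$ is the fundamental quasisymmetric function $\mathsf L_I$, where $I=\{j:\sigma^{-1}(j)\prec\sigma^{-1}(j+1)\}$. Replacing $\sigma$ by $n+1-\sigma$ replaces the coefficient $y$ of $\mathsf L_I$ by $\Upsilon/y$, and replaces $I$ by $I^*=\{n-j:1\leq j<n,\ j\notin I\}$. The linear map $\mathsf L_I\mapsto\mathsf L_{I^*}$ restricts to $\omega$ on symmetric functions~\cite[Ex.~7.94]{Stanley}. Therefore $\omega\Phi_\lambda=\Upsilon\overline{\Phi_\lambda}$.

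With (M3) this gives $\overline{C_{\lambda\mu}}=q^{\binom n2}\eps_\mu^{-1}\Upsilon^{-1}C_{\lambda\mu}$. So the bar multiplies every summand in~(\ref{W}) by $-q^{\binom n2-1}x\Upsilon^{-1}$. By~(\ref{upsilon}) it multiplies the product in front by $(-1)^nx^n\Upsilon$. Hence $\overline{W_\lambda}=(-1)^{n+1}q^{\binom n2-1}x^{n+1}W_\lambda$, which is the assertion for $q=p$ and $x=p^{1-s}$.\qed

\subsection{Proof of Theorem~\ref{lie}}

Now $q$ is the cardinality of the residue field and $x$ is an indeterminate. We take scalars in $\C((x))$. It suffices to use variables $X_1,\dots,X_r$ with $r\geq n$, so that flags have $V_{r+1}=0$. Besides $F_B$ we need
$$P_B:=\sum_{V_\bullet:\,BV_i\subseteq V_{i+1}}q^{\sum_i\binom{\dim V_i/V_{i+1}}2}X^{V_\bullet}.$$
Both are symmetric, because the Hall algebra of finite $\Fq[y]$-modules is commutative~\cite[Ch.~II]{Mac}. For nilpotent $B$ of type $\mu$ we write $F_\mu$ and $P_\mu$. For other $B$ we have $P_B=0$. A flag counted by $P_\mu$ has $V_{i+1}\supseteq B^iV$, and equality for all $i$ is possible. Hence
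\begin{equation}\label{Ptri}
\text{for $\nu\vdash n$, $X^\nu$ occurs in $P_\mu$ only if $\nu\leq\mu'$, and $X^{\mu'}$ does occur.}
\end{equation}

A {\sl chain} is a sequence of lattices $N_1\supseteq\dots\supseteq N_{r+1}=\pi N_1$. Its {\sl weight} is $x^{\len(L/N_1)}X^{N_\bullet/\pi N_1}$, so $Q_A$ is the total weight of the $A$-stable chains. Let $\ee_1,\dots,\ee_n$ be the standard basis. For $a\in\N_0^n$ and $b,f\in\{1,\dots,r\}^n$ define a chain, and a flag in $\Fq^n$, by
$$N^{a,b}_i=\bigoplus_c\pi^{a_c+[i>b_c]}\oo\ee_c,\qquad V^f_i=\langle\ee_c:f_c\geq i\rangle.$$
The chain has weight $x^{|a|}X_b$, where $|a|=\sum_c a_c$. A matrix $Z$ preserves it if and only if
$$\val(Z_{cd})\geq\theta_{cd}:=a_c-a_d+[b_d>b_c]\quad\text{for all }c,d.$$
By the affine Bruhat decomposition, the $N^{a,b}$ represent the $\GL_n(\oo)$-orbits of chains, and the pairs $(N^{a,b},V^f)$ represent the orbits of pairs of a chain and a flag. The data are unique up to permuting the index~$c$. Sums over $(a,b)$ or $(a,b,f)$ below run over one representative for each orbit.

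Given $(a,b)$, put $R=\{(c,d):\theta_{cd}\geq2\}$ and
$$\hh_m=\{B\in\Mat_n(\Fq):B_{cd}=0\text{ whenever }\theta_{cd}>m\}\qquad(m=0,1).$$
Then $\hh_0\subseteq\hh_1$, and $\hh_0$ is the parabolic subalgebra that preserves a flag whose graded pieces correspond to the distinct pairs $(a_c,b_c)$. Let $\Gamma=1+\pi\Mat_n(\oo)$. The orbit of $N^{a,b}$ splits into $\Gamma$-orbits indexed by $\GL_n(\Fq)/\hh_0^\times$, each of size
\begin{equation}\label{orbit}
q^{\sum_{c,d}\max(\theta_{cd}-1,\,0)}.
\end{equation}

Let $D(A)$ be the total weight of the $\pi A$-stable chains with $\oo[A]N_1=L$. This is a finite sum, since such chains have $\pi^{n-1}L\subseteq N_1$ by the Cayley--Hamilton theorem.

\begin{lemma}\label{hensel}
$D(A)$ depends only on $B=A\bmod\pi$. Explicitly, with $U=\langle\ee_c:a_c=0\rangle\subseteq\Fq^n$,
$$D(A)=\sum_{(a,b)}x^{|a|}X_b\,\frac{q^{|R|}}{|\hh_0^\times|}\,\#\{g\in\GL_n(\Fq):g^{-1}Bg\in\hh_1,\ \Fq[B]gU=\Fq^n\}.$$
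For every $g$ counted here, the linear map $Z\mapsto[g^{-1}Bg,Z]_R$ from $\Mat_n(\Fq)$ to $\Fq^R$ is onto.
\end{lemma}

\begin{proof}
We count the chains in one $\Gamma$-orbit. After a change of basis this is the orbit of $N^{a,b}$, and $g=1$. All its members have $N_1$ mapping onto $U$ modulo~$\pi$. By Nakayama's lemma they satisfy $\oo[A]N_1=L$ if and only if $\Fq[B]U=\Fq^n$. For $h\in\Gamma$, the chain $hN^{a,b}$ is $\pi A$-stable if and only if
\begin{equation}\label{stable}
\val\big((h^{-1}Ah)_{cd}\big)\geq\theta_{cd}-1\quad\text{for all }(c,d)\in R.
\end{equation}
This forces $B\in\hh_1$. So assume that $B\in\hh_1$ and $\Fq[B]U=\Fq^n$. We must show that the orbit contains exactly $q^{|R|}$ stable chains.

A linear form on $\Fq^R$ can be written $Z\mapsto\tr(CZ)$, where $C_{dc}=0$ unless $(c,d)\in R$. If it vanishes on every $[B,Z]_R$, then $C$ commutes with~$B$. Now $(c,d)\in R$ implies $a_c\geq1$, so $CU=0$. Thus $C$ vanishes on $\Fq[B]U=\Fq^n$. This proves the surjectivity.

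Write $h=1+\pi Z$ and define $\psi:\Mat_n(\oo)\to\oo^R$ by
$$\psi(Z)=\pi^{-1}(h^{-1}Ah)_R=\pi^{-1}A_R+\big((1+\pi Z)^{-1}[A,Z]\big)_R.$$
For $e\geq0$ we have $\psi(Z+\pi^eZ')\equiv\psi(Z)+\pi^e[A,Z']_R\bmod\pi^{e+1}$. By the surjectivity and induction on $e$, all fibres of $\psi$ modulo $\pi^e$ have the same size. So~(\ref{stable}) holds for a proportion $q^{-\sum_R(\theta_{cd}-2)}$ of the $h\in\Gamma$. Multiplying by~(\ref{orbit}) gives $q^{|R|}$.
\end{proof}

We may thus write $D_B$ for $D(A)$. Sorting the $\pi A$-stable chains by the $A$-stable lattice $N=\oo[A]N_1$, and applying Lemma~\ref{hensel} to $N$, we get
\begin{equation}\label{saturate}
Q_{\pi A}=\sum_{N:\,AN\subseteq N}x^{\len(L/N)}D_{A|N/\pi N}.
\end{equation}
For $m=0,1$ let $E_m(B)$ be the average of $Q_{\pi^mA}$ over all lifts $A$ of $B$, with respect to Haar measure.

\begin{lemma}\label{operator}
There is a linear operator $\D$ on symmetric functions of degree $n$ such that $D_B=\D F_B$ for all $B\in\Mat_n(\Fq)$. Consequently $Q_{\pi A}=\D Q_A$ for all $A$, and $E_1(B)=\D E_0(B)$.
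\end{lemma}

\begin{proof}
For a subspace $\hh\subseteq\Mat_n(\Fq)$ put $\chi_\hh(B)=\#\{g\in\GL_n(\Fq):g^{-1}Bg\in\hh\}$. Let $\mathcal S$ be the complex span of the coefficients of $F_B$, viewed as functions of~$B$. Equivalently, $\mathcal S$ is the span of the $\chi_{\mathfrak p}$ for parabolic subalgebras~$\mathfrak p$.

We claim that $\chi_\hh\in\mathcal S$ whenever $\hh$ contains a parabolic subalgebra. The Fourier transform with respect to the trace form sends $\chi_\hh$ to $|\hh|\chi_{\hh^\perp}$, a class function supported on nilpotent matrices. The $\chi_{\mathfrak p^\perp}$ are nonzero multiples of the coefficients of $P_B$, so by~(\ref{Ptri}) they span all such class functions. Fourier inversion proves the claim.

If $A$ is a random lift of $B$, then $\pi^mA$ preserves a given chain in $\Gamma N^{a,b}$ with probability $[B\in\hh_m]\,q^{-\sum\max(\theta_{cd}-m-1,\,0)}$. With~(\ref{orbit}) this yields
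$$E_m(B)=\sum_{(a,b)}x^{|a|}X_b\,q^{m|R|}\,\chi_{\hh_m}(B)/|\hh_0^\times|\qquad(m=0,1).$$
So the coefficients of $E_0$ and $E_1$, as polynomials in $X$, lie in $\mathcal S[[x]]$.

For a class function $\varphi$ let $(\mathcal T\varphi)(B)$ be the average, over the lifts $A$ of $B$, of $\sum_{AN\subseteq N}x^{\len(L/N)}\varphi(A|N/\pi N)$, and extend $\mathcal T$ to power series in $x$. Then $\mathcal T$ is the identity modulo~$x$. Since $\mathcal TF=E_0$, it preserves $\mathcal S[[x]]$, and hence so does $\mathcal T^{-1}$. By~(\ref{saturate}), $\mathcal TD=E_1$. Thus every coefficient of $D_B$ is a $\C[[x]]$-combination, independent of $B$, of the coefficients of~$F_B$. This defines~$\D$. The remaining assertions follow from~(\ref{saturate}).
\end{proof}

\begin{lemma}\label{kernel}
Put $K_m[X,Y]=|\GL_n(\Fq)|^{-1}\sum_BP_B[Y]\,E_m(B)[X]$. Then
$$K_0=e_n\Big[\frac{XY}{(q-1)(1-x)}\Big],\qquad K_1[X,Y]=K_1[Y,X].$$
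\end{lemma}

\begin{proof}
Give $\Mat_n(\oo)$ volume $1$. Then $K_m$ is the integral of $P_{A\bmod\pi}[Y]\,Q_{\pi^mA}[X]$ over $A$, divided by the volume of $\GL_n(\oo)$. We sum over the orbits of pairs $(N^{a,b},V^f)$. The matrices $A$ that count this pair are those with
$$\val(A_{cd})\geq\max([f_d\geq f_c],\theta_{cd}-m).$$
The stabilizer of the pair is the unit group of the order defined by $\val(Z_{cd})\geq\max([f_d>f_c],\theta_{cd})$. The semisimple quotient of this order is $\prod_t\Mat_t(\Fq)$, where $t$ runs over the multiplicities of the distinct triples $(a_c,b_c,f_c)$. Therefore
$$K_m=\sum_{(a,b,f)}\frac{x^{|a|}X_bY_f\,q^{\delta}}{\prod_t\prod_{i=1}^t(1-q^{-i})},$$
where
$$\delta=\sum_{c<d}[f_c=f_d]+\sum_{c,d}\Big(\max([f_d>f_c],\theta_{cd})-\max([f_d\geq f_c],\theta_{cd}-m)\Big).$$
Each term with $c=d$ contributes $-1$ to $\delta$. For an unordered pair $\{c,d\}$, labelled so that $\Delta=a_c-a_d\geq0$, put $\mathsf b=[b_d>b_c]$, $\mathsf b'=[b_c>b_d]$, $\mathsf f=[f_d>f_c]$ and $\mathsf f'=[f_c>f_d]$. Its total contribution to $\delta$ is
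$$\begin{cases}\min(\Delta+\mathsf b+\mathsf f'-1,\,m)&\text{if }\Delta\geq1,\\
\max(\mathsf b,\mathsf f)+\max(\mathsf b',\mathsf f')-1&\text{if }\Delta=0,\ m=1,\\
-[b_c=b_d\text{ and }f_c=f_d]&\text{if }\Delta=0,\ m=0.\end{cases}$$

The substitution $(b_c,f_c)\mapsto(r+1-f_c,\,r+1-b_c)$ exchanges $\mathsf b$ with $\mathsf f'$ and $\mathsf b'$ with $\mathsf f$, so it preserves~$\delta$. As $K_1$ is symmetric in $X$ and in $Y$ separately, we get $K_1[X,Y]=K_1[Y,X]$.

For $m=0$ we have $\delta=-\sum_t\binom{t+1}2$. So $K_0$ is the part of degree $n$ in $X$ of
$$\prod_{k\geq0}\ \prod_{i,j}\ \sum_{t\geq0}\frac{(x^kX_iY_j)^t}{(q-1)\cdots(q^t-1)}.$$
By Euler's identity the inner sum is $\sum_te_t[x^kX_iY_j/(q-1)]$, and the formula for $K_0$ follows.
\end{proof}

\begin{lemma}\label{triangular}
{\rm(i)} If $A\in\Mat_n(\oo)$ is nilpotent of type $\lambda$, then $A\bmod\pi$ has type $\mu\leq\lambda$. If $\mu=\lambda$, then $A$ is $\GL_n(\oo)$-conjugate to~$J_\lambda$.

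{\rm(ii)} $\D F_\lambda=\eps_\lambda F_\lambda+\sum_{\mu<\lambda}d_{\lambda\mu}F_\mu$, with $d_{\lambda\mu}\in\N_0[x]$.
\end{lemma}

\begin{proof}
(i) The rank of $A^j$ cannot increase on reduction, so $\mu\leq\lambda$. If no rank drops, then $\ker A^j$ maps onto the kernel of $A^j\bmod\pi$ for every~$j$. Lift the generators of the Jordan blocks of $A\bmod\pi$ to vectors $v_i\in\ker A^{\lambda_i}$. The $A^{j-1}v_i$ then form a Jordan basis of~$L$.

(ii) Take $A=J_\lambda$, with $A\ee_{(i,j)}=\ee_{(i,j+1)}$, read as $0$ if $j=\lambda_i$. Then $\D F_\lambda=\sum_\Lambda x^{\len(L/\Lambda)}F_{\pi A|\Lambda/\pi\Lambda}$, the sum being over the $\pi A$-stable lattices with $\oo[A]\Lambda=L$. By (i) only types $\mu\leq\lambda$ occur. Again by (i), type $\lambda$ occurs exactly when $\Lambda$ has a Jordan basis $(\pi A)^{j-1}v_i$ with $v_i\in\ker A^{\lambda_i}$. Since $\oo[A]\Lambda=L$, the rule $\ee_{(i,1)}\mapsto v_i$ then defines a unit of the centralizer $\mathcal O$ of $A$ in $\Mat_n(\oo)$. So these lattices form the $\mathcal O^\times$-orbit of $\Lambda_0=\bigoplus\pi^{j-1}\oo\ee_{(i,j)}$, and they have colength $\nn(\lambda')$.

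Let $\mathcal O_0\subseteq\mathcal O$ be the subring that preserves $\Lambda_0$. Evaluation at the $\ee_{(i,1)}$ identifies $\mathcal O$ with $\bigoplus_i\ker A^{\lambda_i}$ and $\mathcal O_0$ with $\bigoplus_i(\Lambda_0\cap\ker A^{\lambda_i})$. The two rings have the same image in $\mathrm{End}(L/AL)$, and an element is a unit exactly when its image there is invertible. Hence the orbit has $|\mathcal O:\mathcal O_0|$ elements. Finally,
\begin{align*}
\len(\mathcal O/\mathcal O_0)&=\sum_{i,i'}\left(\binom{\lambda_{i'}}2-\binom{\max(\lambda_{i'}-\lambda_i,0)}2\right)\\
&=\sum_i\binom{\lambda_i}2+\sum_{i'<i}(\lambda_{i'}\lambda_i-\lambda_i)=\binom n2-\nn(\lambda).\qedhere
\end{align*}
\end{proof}

We can now prove part (a). Setting $x=0$ in $K_0$ shows that $h_n[XY]$ is a combination, with nonzero coefficients, of the products $F_\mu[(1-q)X]P_\mu[Y]$. So, up to scalars, the $F_\mu[(1-q)X]$ form the basis dual to the $P_\mu$ under the Hall inner product. By~(\ref{Ptri}), those with $\mu\leq\lambda$ span the same space as the $h_\nu$ with $\nu\geq\lambda'$, and hence as the $s_\nu$ with $\nu\geq\lambda'$. By (M1),
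\begin{equation}\label{span}
\langle F_\mu:\mu\leq\lambda\rangle=\langle\Ht_\mu:\mu\leq\lambda\rangle\quad\text{for all }\lambda.
\end{equation}
Lemma~\ref{triangular}(ii) therefore gives $\D\Ht_\lambda=\eps_\lambda\Ht_\lambda+\sum_{\mu<\lambda}d'_{\lambda\mu}\Ht_\mu$ for some scalars $d'_{\lambda\mu}$. By Lemmas~\ref{operator} and~\ref{kernel} and (M2),
$$K_1=x^{-n}\sum_\lambda(\D\Ht_\lambda)[X]\,\Ht_\lambda[Y]/w_\lambda.$$
This is symmetric under $X\leftrightarrow Y$, so all the $d'_{\lambda\mu}$ vanish. Thus $\D\Ht_\lambda=\eps_\lambda\Ht_\lambda$, which gives the formula for $Q_{\pi^mA}=\D^mQ_A$.

A submodule of finite index in $\LieL_A$ has the form $\Lambda+\oo(\pi^m\xi+v)$ for a unique lattice $\Lambda$, integer $m\geq0$ and class $v\in L/\Lambda$. It is a subalgebra if and only if $\pi^mA\Lambda\subseteq\Lambda$. Hence, with $x=q^{1-s}$,
\begin{equation}\label{linearize}
\zeta^\leq_{\LieL_A}(s)=\sum_{m\geq0}q^{-ms}\sum_{\pi^mA\Lambda\subseteq\Lambda}|L:\Lambda|^{1-s}=\sum_{m\geq0}(q^{-1}x)^m(\D^mQ_A)(1).
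\end{equation}
Since $\Ht_\mu(1)=1$, part (a) follows.

\bigskip
For part (b) let $J=J_\lambda$. Number the cells $1,\dots,n$ according to $\prec$, and let $L_d=\langle\ee_1,\dots,\ee_d\rangle$. Then $JL_{d-1}$ is again one of the modules $L_c$, and the $\ee_c$ with $c\in S_d$ give a basis of $L_{d-1}/JL_{d-1}$. If $J\ee_d=\ee_c$, then $JL_{d-1}=L_{c-1}$.

A chain $N_\bullet$ induces a chain in each $L_d$, and in each $L_d/L_{d-1}\cong\oo$. The latter has the form $(\pi^{a_d+[i>b_d]}\oo)_i$, and the weight of $N_\bullet$ is $x^{|a|}X_b$. We count the $J$-stable chains with given $(a,b)$ by induction on~$d$. Let $N'_\bullet$ be such a chain in $L_{d-1}$. Its extensions to $L_d$ with data $(a_d,b_d)$ are the chains
$$N_i=N_i'+\pi^{[i>b_d]}\oo v,\qquad v=\pi^{a_d}\ee_d+v',$$
one for each class $v'\in L_{d-1}/N'_{b_d}$. Such an extension is stable if and only if $Jv\in N'_{b_d}$.

If $J\ee_d=0$, this condition on $v'$ is soluble. If $J\ee_d=\ee_c$, it is soluble exactly when $\pi^{a_d}\ee_c\in N'_{b_d}+L_{c-1}$, that is, when
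\begin{equation}\label{soluble}
a_d\geq a_c+[b_d>b_c].
\end{equation}
The solutions then form a coset of the kernel of $J$ on the finite module $L_{d-1}/N'_{b_d}$. The kernel has the same size as the cokernel, namely
$$|L_{d-1}:N'_{b_d}+JL_{d-1}|=q^{\sum_{c\in S_d}(a_c+[b_d>b_c])}.$$
Consequently
$$Q_J=\sum_bq^{\inv(b)}X_b\sum_a\prod_c\big(xq^{\kappa(c)}\big)^{a_c},$$
where $a$ satisfies~(\ref{soluble}) for all $d=(i,j)$ and $c=(i,j+1)$ in~$\lambda$. Take as new variables the differences $a_{(i,j)}-a_{(i,j+1)}$, with $a_{(i,\lambda_i+1)}=0$. By~(\ref{kappa}) the inner sum becomes a product of geometric series with ratios~$u_{ij}$. The series for $(i,j)$ starts at $u_{ij}$ if $j<\lambda_i$ and $b_{(i,j)}>b_{(i,j+1)}$, and at $1$ otherwise. So $Q_J=Q_\lambda$.

In particular $\Phi_\lambda$ is symmetric for every prime power $q$, and hence identically. By Lemma~\ref{triangular}(i), $Q_J$ is a combination of the $F_\mu$ with $\mu\leq\lambda$. So~(\ref{span}) gives $C_{\lambda\mu}=0$ unless $\mu\leq\lambda$. Part (a) now yields $\zeta^\leq_{\LieL_J}(s)=W_\lambda(q,q^{1-s})$.

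\bigskip
For part (c) we follow the reduction in~\cite[\S\S2--3]{Ross17}. By the rational canonical form over $\Q$ and Hensel's lemma, for almost all $p$ we have
$$\Z_p^n\cong\bigoplus_g\bigoplus_i\Z_p[y]/(\tilde g^{\lambda(g)_i}),$$
with $y$ acting as $A$ and $\tilde g$ a monic lift of~$g$. The $g$ are pairwise coprime, so every stable chain splits into its $g$-parts, and $Q_A$ is a product over~$g$. On the $g$-part, Hensel's lemma gives a root $y_0\in\Z_p[A]$ of $\tilde g$ with $A-y_0$ nilpotent. The ring $\oo'=\Z_p[y_0]$ is unramified of degree $\deg g$ over $\Z_p$, and $\Z_p[y]/(\tilde g^e)=\oo'[y-y_0]/((y-y_0)^e)$. So the $A$-stable chains in this part are the $J_{\lambda(g)}$-stable chains over~$\oo'$. Lengths over $\Z_p$ are $\deg g$ times lengths over $\oo'$, and (c) follows from (b).\qed

\subsection{Proof of Theorem~\ref{main}}

A subgroup of $p$-power index in $G_T$ has the form $\Lambda\langle v\tau^{p^m}\rangle$. Here $m\geq0$, the subgroup $\Lambda\leq\Z^n$ has $p$-power index and satisfies $T^{p^m}\Lambda=\Lambda$, and $v\in\Z^n/\Lambda$ is arbitrary. These data are unique. So, with $L=\Z_p^n$, for every prime $p$ we have
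\begin{equation}\label{group}
\zeta^\leq_{G_T,p}(s)=\sum_{m\geq0}p^{-ms}\sum_{(T^{p^m}-1)\Lambda\subseteq\Lambda}|L:\Lambda|^{1-s}.
\end{equation}
Write $T^{p^m}-1=p^mA_m$, where
$$A_m=\sum_{1\leq j<\lambda_1}\frac1j\binom{p^m-1}{j-1}(T-1)^j.$$
If $p\geq\lambda_1$, then $A_m$ is the product of $T-1$ and a unit of $\Z_p[T]$. Under the hypothesis of the theorem it therefore has type $\lambda$ both over $\Q_p$ and modulo~$p$. By Lemma~\ref{triangular}(i) it is $\GL_n(\Z_p)$-conjugate to $J_\lambda$. Thus~(\ref{group}) equals~(\ref{linearize}) for $A=J_\lambda$, which is $W_\lambda(p,p^{1-s})$.

For the last assertion, fix a prime power $q$. By~(\ref{linearize}),
$$W_\lambda\prod_{(i,j)}(1-u_{ij})=\big((1-q^{-1}x\D)^{-1}\Phi_\lambda\big)(1).$$
Here $\Phi_\lambda$ is a $\Q[x]$-combination of the $F_\mu$ with $\mu\leq\lambda$. On these $F_\mu$ the operator $\D$ acts by a triangular matrix over $\Z[x]$ with diagonal entries~$\eps_\mu$. Cramer's rule finishes the proof.\qed

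\subsection{Proof of Theorem~\ref{growth}}

For $a\in\N_0^n$ let $e(a)$ be the number of pairs $(c,d)$ with $a_c>a_d$.

\begin{lemma}\label{inequality}
We have $e(a)\leq\beta_n(|a|+1)$, with equality if and only if $a\in\{0,1\}^n$ and $|a|\in\mathcal K$.
\end{lemma}

\begin{proof}
Let $\nu_i$ be the number of entries of $a$ equal to~$i$. Sorting the $\nu_i$ into weakly decreasing order preserves $e(a)=\sum_{i<j}\nu_i\nu_j$, and lowers $|a|$ unless they are already sorted. So assume that they are sorted, and put $k=n-\nu_0$. Then
$$e(a)\leq k(n-k)+\nu_1\sum_{j\geq2}(j-1)\nu_j=k(n-k)+\nu_1(|a|-k).$$
If $\nu_2=0$, then $e(a)=k(n-k)$ and $|a|=k$, and the claim is the definition of~$\beta_n$. If $\nu_2>0$, then $\nu_1\leq(n-1)/2\leq\beta_n$, and the inequality follows. Equality would force $\nu_0=\nu_1=\beta_n$, and then $k(n-k)=k\beta_n<(k+1)\beta_n$.
\end{proof}

Put $\gamma=\max\{\ell,\beta_n\}$. Let $s=1+\sigma$ with $\sigma\geq\gamma$ real, and let $q=p$ and $x=p^{-\sigma}$. The implied constants below, and the small number $\eta\in(0,1]$, depend only on~$n$. We estimate $W_\lambda$ for large~$p$.

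We first estimate $d_\mu:=(\D F_\mu)(1)$. It is given by the terms of Lemma~\ref{hensel} with $b=(1,\dots,1)$. Only boundedly many $a$ occur, as $a_c<n$. Each $g$ counted there is a common zero of the $|R|$ polynomials $(\det(g)g^{-1}Bg)_{cd}$, $(c,d)\in R$, which have degree at most~$n$. By the last statement of that lemma their differentials at $g$ are independent. We may therefore choose $|R|$ coordinates with nonzero Jacobian minor, fix the other coordinates and apply B\'ezout's theorem. This shows that there are $O(p^{n^2-|R|})$ such~$g$. Since $|\hh_0^\times|\gg p^{n^2-e(a)}$, the term of $a$ in $p^{-1}xd_\mu$ is
$$O\big(p^{-1+e(a)-\sigma(|a|+1)}\big).$$
By Lemma~\ref{inequality} this is $O(p^{-1})$. It is $O(p^{-1-\eta})$ unless $\beta_n\geq\ell$, $a\in\{0,1\}^n$ and $k=|a|\in\mathcal K$.

In the exceptional case, and for $\mu=\lambda$, the term counts the subspaces of codimension $k$ in $\mathbb{F}_p^n$ that map onto the $\ell$-dimensional cokernel of $J_\lambda$. As $n-k>\beta_n\geq\ell$, their number is $p^{k(n-k)}(1+O(p^{-1}))$. Hence
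$$p^{-1}xd_\lambda=[\beta_n\geq\ell]\sum_{k\in\mathcal K}p^{-1-(k+1)(\sigma-\gamma)}+O(p^{-1-\eta}).$$

The matrix of $\D$ in the basis $(F_\mu)$ has nonnegative entries, and its row sums are the~$d_\mu$. So for large $p$,
$$\Sigma_\mu:=\sum_{m\geq0}(p^{-1}x)^m(\D^mF_\mu)(1)=1+p^{-1}xd_\mu+O(p^{-2}).$$
By~(\ref{linearize}), $W_\lambda=\sum_Nx^{\len(L/N)}\Sigma_{\mu(N)}$, where $N$ runs over the $J_\lambda$-stable lattices and $\mu(N)$ is the type of $J_\lambda$ on $N/pN$.

By~(\ref{data}) we have $u_{ij}=p^{-1-j(\sigma-\ell)}$ if $i=1$ and $j\leq\lambda_\ell$, and $u_{ij}\leq p^{-2}$ otherwise. Taking the coefficient of $X_1^n$ in Theorem~\ref{lie}(b) gives
$$\sum_Nx^{\len(L/N)}=\prod_{(i,j)}\frac1{1-u_{ij}}=1+[\ell\geq\beta_n]\sum_{j=1}^{\lambda_\ell}p^{-1-j(\sigma-\gamma)}+O(p^{-1-\eta}).$$
In particular, replacing $\Sigma_{\mu(N)}$ by $1$ for all $N\neq L$ changes $W_\lambda$ by $O(p^{-2})$. Altogether there are positive integers $k_1,\dots,k_\rho$ such that
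$$W_\lambda(p,p^{-\sigma})=1+\sum_{i=1}^\rho p^{-1-k_i(\sigma-\gamma)}+O(p^{-1-\eta})$$
for all large $p$, uniformly in $\sigma\geq\gamma$. By Theorem~\ref{main}, the product of the $\zeta^\leq_{G_T,p}(s)$ over all large $p$ converges for $s>\alpha=1+\gamma$. As $s\downarrow\alpha$ it lies between two positive multiples of $(s-\alpha)^{-\rho}$.

Each of the remaining factors is at least $1$, and we show that it converges at $s=\alpha$. At this point $u_{ij}\leq p^{-1}$ for every prime~$p$. Also $\eps_\mu=p^{e(a)}x^{|a|}$ if $a$ has $\mu'_{j+1}$ entries equal to $j$ for each $j\geq0$, so $p^{-1}x\eps_\mu\leq p^{-1}$ by Lemma~\ref{inequality}. By the last part of Theorem~\ref{main}, the power series $W_\lambda(p,x)$ converges at $x=p^{-\gamma}$.

Now let $A=\log T$, a nilpotent rational matrix of type~$\lambda$. Choose a $\Z_p$-lattice $L'\supseteq L$ in $\Q_p^n$ that is spanned by a Jordan basis for~$A$. Let $p^{m_0}$ be the $p$-part of~$n!$. We have $n!\,p^mA=n!\log T^{p^m}\in\Z[T^{p^m}]$, so every $\Lambda$ in the $m$-th term of~(\ref{group}) is stable under $p^{m+m_0}A$. Comparing with~(\ref{linearize}) for $L'$ gives
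$$\zeta^\leq_{G_T,p}(\alpha)\leq p^{m_0\alpha}\,|L':L|^{\alpha-1}\,W_\lambda(p,p^{-\gamma})<\infty.$$

Thus $\zeta^\leq_{G_T}(s)$ has abscissa of convergence $\alpha$, and it has order of magnitude $(s-\alpha)^{-\rho}$ as $s\downarrow\alpha$. By~\cite[Thm~1.1]{dSG}, the subgroup zeta function of a finitely generated infinite nilpotent group continues meromorphically past its abscissa of convergence $\alpha$. Moreover, if the pole at $\alpha$ has order $\rho$, then the number of subgroups of index at most $M$ is asymptotic to $cM^\alpha(\log M)^{\rho-1}$ with $c>0$. This completes the proof.\qed

\end{document}
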